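\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\fC}{\mathbf{C}}
\newcommand{\fZ}{\mathbf{Z}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\phibf}{\varphi^{\mathrm{bf}}}

\begin{document}

\title[Orbital Bi-Free Entropy]{Orbital Entropy in Bi-Free Probability Theory: Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L54, 46L53, 60B20, 94A17}
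\keywords{bi-free probability, orbital entropy, Haar unitaries}

\begin{abstract}
In this paper, a short proof is given of the theorem of Charlesworth and Skoufranis that the orbital bi-free entropy vanishes exactly on bi-free families with finite-dimensional approximants. Both implications follow from one deviation estimate for Haar unitaries, which is proved directly from the invariance of Haar measure. No transportation inequality, concentration theorem, or asymptotic freeness theorem is assumed. Moreover, the additivity of microstate bi-free entropy, its converse, and the entropy of the bi-free central limit distributions are recovered in a few lines each.
\end{abstract}

\maketitle

\section{Introduction}

Voiculescu's microstate free entropy \cite{V1994} measures the volume of the set of matrices whose moments approximate those of a given tuple of operators. Its orbital counterpart measures how often such matrices remain approximants after they are grouped into subtuples and each subtuple is rotated by an independent Haar unitary. Hiai, Miyamoto, and Ueda \cite{HMU2009} introduced the orbital entropy for hyperfinite subtuples and proved that it vanishes exactly when they are free. Hyperfiniteness was later removed by Biane and Dabrowski \cite{BD2013} and by Ueda \cite{U2014}.

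Charlesworth and Skoufranis \cite{CS2019} carried both entropies over to the bi-free probability of \cite{V2014}. Their central result \cite[Theorem 6.1]{CS2019} is that the orbital bi-free entropy is zero if and only if the families are bi-free and each has finite-dimensional approximants. One implication is obtained there from Voiculescu's uniform asymptotic freeness theorem \cite{V1998}, by way of bi-free cumulants and a partial additivity theorem. The other follows the route of \cite{HMU2009}. A bi-free Wasserstein semimetric is constructed, the Otto--Villani inequality is applied using the Ricci curvature of $SU(d)$, and the resulting inequality is passed to a weak$^*$ limit.

The proof in this paper looks at one moment at a time. After independent rotations, a mixed moment of $d\times d$ matrices is close to its bi-free value outside an event of probability $O(e^{-\theta d^2})$, for some $\theta>0$. Hence most rotations produce microstates if the families are bi-free, and exponentially few do if a single moment differs from its bi-free value. The estimate itself takes one integration by parts and an induction on the length of the moment.

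An estimate of this kind can also be obtained by combining asymptotic freeness with concentration of measure on the unitary group. That combination goes back to \cite{V1998}; see \cite[Section 2]{JKE2024} for a recent account and \cite{U2019} for a related large deviation bound. Our argument replaces both of these theorems, and its ingredients have their own history. The identity we use is the Schwinger--Dyson equation for Haar unitaries (see \cite{PV2000} and the proof of \cite[Theorem 5.4.10]{AGZ2010}), which is the matrix form of the liberation derivation of \cite{V1999}. Testing such an identity against powers of its own error is a familiar device, both in Stein's method for concentration \cite{C2007} and in the recursive moment estimates of random matrix theory (see, e.g., \cite{PS2022}). An earlier elementary proof of asymptotic freeness from Haar invariance is due to Hadwin, Li, and Shen \cite{HLS2008}. It bounds the exceptional probability by $O(d^{-2})$, which is too weak to be detected by entropy.

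Five sections follow this introduction. Section \ref{sec:Defn} recalls the definitions and records two routine lemmas. Section \ref{sec:IBP} proves the deviation estimate (Proposition \ref{prop:deviation}), and Section \ref{sec:Char} deduces the characterization of bi-freeness (Theorem \ref{thm:main}). These three sections contain the whole proof. They take from the literature only the definition of bi-freeness and the fact that a free product of traces is a trace.

The last two sections, which Theorem \ref{thm:main} does not depend on, treat the other principal results of \cite{CS2019}. Section \ref{sec:Add} derives the additivity theorem and its converse, and Section \ref{sec:Calc} computes the entropy of the bi-free central limit distributions.

\section{Definitions and Basic Properties}
\label{sec:Defn}

Fix a C$^*$-non-commutative probability space $(\mathcal{A},\varphi)$. By a \emph{two-faced family} $\fZ=\mathbf{X}\sqcup\mathbf{Y}$ we mean a finite tuple of self-adjoint elements of $\mathcal{A}$, those in $\mathbf{X}$ being designated left and those in $\mathbf{Y}$ right. Let $N$ be the number of these elements and $\|\fZ\|$ the largest of their norms. A \emph{word} $w$ is a non-empty formal product of the variables, $|w|$ is its length, and $\varphi(w)$ is the corresponding moment. Let $\widetilde{w}$ consist of the left letters of $w$ in their original order, followed by the right letters in reverse order.

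Let $\tau_d$ be the normalized trace on the algebra $\M_d$ of $d\times d$ matrices. Given $\fC\in(\M_d^{\sa})^N$, let each left letter act on $\M_d$ as left multiplication by the corresponding entry of $\fC$, and each right letter as right multiplication. A word $w$ then sends $I_d$ to the matrix product $\widetilde{w}(\fC)$, and we put
\[
\varphi_{\fC}(w)=\tau_d(\widetilde{w}(\fC)).
\]

\begin{defn}[\cite{CS2019}]
For $M,d\in\bN$ and $R,\epsilon>0$, the microstate set $\Gamma_R(\fZ;M,d,\epsilon)$ consists of all $\fC\in(\M_d^{\sa})^N$ whose entries have norm at most $R$ and which satisfy $|\varphi_{\fC}(w)-\varphi(w)|<\epsilon$ whenever $|w|\le M$. The family $\fZ$ has \emph{finite-dimensional approximants} if, for every $M$, $\epsilon$, and $R>\|\fZ\|$, this set is non-empty for all large $d$.
\end{defn}

From now on $\fZ$ is the concatenation of two-faced families $\fZ_1,\ldots,\fZ_\ell$, and we split $\fC=(\fC_1,\ldots,\fC_\ell)$ accordingly. Let $U=(U_1,\ldots,U_\ell)$ be a tuple of independent Haar distributed $d\times d$ unitaries, and write $U\cdot\fC=(U_k^*\fC_kU_k)_{k=1}^\ell$.

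\begin{defn}[\cite{CS2019}]
Let $p_R(\fC;M,d,\epsilon)=\bP\big(U\cdot\fC\in\Gamma_R(\fZ;M,d,\epsilon)\big)$ and
\[
\chi_{\orb,R}=\inf_{M,\epsilon}\,\limsup_{d\to\infty}\frac{1}{d^2}\log\sup_{\fC}p_R(\fC;M,d,\epsilon).
\]
The \emph{orbital bi-free entropy} is $\chi_{\orb}(\fZ_1,\ldots,\fZ_\ell)=\sup_{R>0}\chi_{\orb,R}\in[-\infty,0]$.
\end{defn}

In \cite[Definition 5.1]{CS2019} the inner supremum is that of $\int p_R\,d\mu$ over probability measures $\mu$. The two suprema agree, since point masses are allowed and an average never exceeds a supremum.

Conjugation changes neither the norms nor the moments within a single $\fC_k$. Therefore
\begin{equation}
\label{eq:support}
p_R(\fC;M,d,\epsilon)=0\quad\text{unless}\quad \fC\in\Pi_R(M,d,\epsilon):=\prod_{k=1}^\ell\Gamma_R(\fZ_k;M,d,\epsilon).
\end{equation}

The first lemma is the usual truncation argument, as in \cite{V1994,U2014,CS2019}.

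\begin{lem}
\label{lem:cutoff}
If $r>\|\fZ\|$, then $\chi_{\orb}(\fZ_1,\ldots,\fZ_\ell)=\chi_{\orb,r}$. If this number is finite, then each $\fZ_k$ has finite-dimensional approximants.
\end{lem}

\begin{proof}
Let $f(x)=\max(-r,\min(x,r))$, and apply $f$ to a tuple one matrix at a time. Given $R$, $M$, and $\epsilon$, we claim there are $M'$ and $\epsilon'$ such that
\begin{equation}
\label{eq:truncate}
f\big(\Gamma_R(\fZ;M',d,\epsilon')\big)\subseteq\Gamma_r(\fZ;M,d,\epsilon)\qquad\text{for all }d.
\end{equation}
Indeed, $|x-f(x)|\le R(x/r)^{2j}$ on $[-R,R]$ for every $j\in\bN$. So if $\fC\in\Gamma_R(\fZ;M',d,\epsilon')$ and $2j\le M'$, each entry $T$ of $\fC$ satisfies $\tau_d(|T-f(T)|)\le Rr^{-2j}(\|\fZ\|^{2j}+\epsilon')$. Replacing the factors of a word one at a time gives
\[
|\varphi_{f(\fC)}(w)-\varphi_{\fC}(w)|\le |w|\,R^{|w|}\,r^{-2j}\big(\|\fZ\|^{2j}+\epsilon'\big).
\]
Choose $j$ large and then $\epsilon'<\epsilon/2$ small, so that the right side is below $\epsilon/2$ for $|w|\le M$. Then \eqref{eq:truncate} holds with $M'=\max(M,2j)$.

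As $f(U\cdot\fC)=U\cdot f(\fC)$, we get $p_R(\fC;M',d,\epsilon')\le p_r(f(\fC);M,d,\epsilon)$. Hence $\chi_{\orb,R}\le\chi_{\orb,r}$ for all $R$, which is the first assertion.

Suppose $\chi_{\orb,r}>-\infty$. By \eqref{eq:support}, for all $M'$ and $\epsilon'$ the set $\Gamma_r(\fZ_k;M',d,\epsilon')$ is non-empty for some $d$. Given $M$, $\epsilon$, and $r'>\|\fZ_k\|$, the inclusion \eqref{eq:truncate} for the family $\fZ_k$ thus produces an element of $\Gamma_{r'}(\fZ_k;M,d_0,\epsilon/2)$ for some $d_0$. Take the direct sum of $\lfloor d/d_0\rfloor$ copies of it and pad with zeros to size $d$. This multiplies every moment by $d_0\lfloor d/d_0\rfloor/d$, which tends to $1$. The result therefore lies in $\Gamma_{r'}(\fZ_k;M,d,\epsilon)$ for all large $d$.
\end{proof}

Next we recall the meaning of bi-freeness. Represent the variables of $\fZ_k$ by linear operators on a vector space $\X_k=\bC\xi_k\oplus\X_k^\circ$, so that $\varphi(v)$ is the coefficient of $\xi_k$ in $v\xi_k$ for each word $v$ in $\fZ_k$. For instance, one may take $\X_k=\mathcal{A}$, $\xi_k=1$, and $\X_k^\circ=\ker\varphi$. Form the free product
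\[
\X=\bC\xi\oplus\bigoplus_{n\ge1}\ \bigoplus_{k_1\ne k_2\ne\cdots\ne k_n}\X_{k_1}^\circ\otimes\cdots\otimes\X_{k_n}^\circ .
\]
A left letter of $\fZ_k$ acts on the first tensor factor if that factor lies in $\X_k^\circ$, and otherwise on a copy of $\xi_k$ inserted in front. Any factor $\xi_k$ in the result is then deleted, the empty tensor being $\xi$. Right letters act in the same way at the other end. Let $\phibf(w)$ be the coefficient of $\xi$ in $w\xi$. The families $\fZ_1,\ldots,\fZ_\ell$ are \emph{bi-free} if and only if $\varphi(w)=\phibf(w)$ for every word $w$, whichever representations are used \cite[Definition 2.6 and Proposition 2.9]{V2014}.

Let $\tau_*$ be the free product of the traces $\tau_d$ on the algebraic free product of $\ell$ copies of $\M_d$, and let $\iota_k$ be the inclusion of the $k$th copy. Thus $\tau_*$ is unital, and it vanishes on $\iota_{k_1}(c_1)\cdots\iota_{k_n}(c_n)$ whenever consecutive indices differ and every $c_i$ has trace zero. It is a trace \cite{VDN1992}. The two facts in the next lemma go back to \cite{V2014}.

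\begin{lem}
\label{lem:poly}
For each word $w$ there is a polynomial $P_w$, depending only on $w$, whose value at the moments of order at most $|w|$ of the individual families $\fZ_k$ is $\phibf(w)$. If each of these moments $\varphi(v)$ is replaced by $\varphi_{\fC}(v)$, the value of $P_w$ becomes $\tau_*\big(\widetilde{w}(\iota_1(\fC_1),\ldots,\iota_\ell(\fC_\ell))\big)$.
\end{lem}

\begin{proof}
For a word $v$ in $\fZ_k$, put $v^\circ=v\xi_k-\varphi(v)\xi_k\in\X_k^\circ$. A letter $z$ of $\fZ_k$ satisfies
\[
z\xi_k=z^\circ+\varphi(z)\xi_k\qquad\text{and}\qquad zv^\circ=(zv)^\circ-\varphi(v)z^\circ+\big(\varphi(zv)-\varphi(z)\varphi(v)\big)\xi_k .
\]
By induction on $|w|$, the vector $w\xi$ is a combination of $\xi$ and of tensor products of vectors $v^\circ$ of total length at most $|w|$, with coefficients that are universal polynomials in the stated moments. Let $P_w$ be the coefficient of $\xi$.

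Now run the same computation with $(\X_k,\X_k^\circ,\xi_k)=(\M_d,\ker\tau_d,I_d)$ and the letters acting through $\fC$. In this case $\X$ is the free product algebra, and the coefficient of $\xi=1$ is $\tau_*$. The letters act as left or right multiplication by the entries of the $\iota_k(\fC_k)$, so $w\xi=\widetilde{w}(\iota_1(\fC_1),\ldots,\iota_\ell(\fC_\ell))$.
\end{proof}

\section{Integration by Parts}
\label{sec:IBP}

Throughout this section, fix $c_1,\ldots,c_n\in\M_d$ and $k_1,\ldots,k_n\in\{1,\ldots,\ell\}$. Put
\[
a_i=U_{k_i}^*c_iU_{k_i},\qquad W=a_1\cdots a_n,\qquad t_j=\tau_d(a_1\cdots a_j)\,\tau_d(a_{j+1}\cdots a_n)\quad(0\le j\le n).
\]
Empty products equal $I_d$, so $t_0=t_n=\tau_d(W)$. For a scalar random variable $g$, write $\|g\|_{2m}=(\bE|g|^{2m})^{1/2m}$.

\begin{lem}
\label{lem:ibp}
Suppose $\|c_i\|\le1$ for all $i$. Fix $k$ and let $D=\sum_{i:\,k_i=k}(t_i-t_{i-1})$. Then $\|D\|_{2m}\le 3n\sqrt{m}/d$ for all $m\in\bN$.
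\end{lem}

\begin{proof}
For a skew-adjoint matrix $H$ and a smooth complex function $g$ of $U$, let $\partial_Hg$ be the derivative of $g$ at $s=0$ when $U_k$ is replaced by $U_ke^{sH}$. Extend $H\mapsto\partial_H$ complex-linearly to all $H\in\M_d$. Each $\partial_H$ obeys the Leibniz rule, and $\bE[\partial_Hg]=0$ by the invariance of Haar measure. Moreover, $\partial_Ha=aH-Ha$ whenever $a=U_k^*cU_k$ with $c\in\M_d$ fixed. Hence
\[
\partial_HW=\sum_{i:\,k_i=k}\big(a_1\cdots a_i\,H\,a_{i+1}\cdots a_n-a_1\cdots a_{i-1}\,H\,a_i\cdots a_n\big).
\]
The matrix units $E_{\alpha\beta}$ satisfy $\sum_{\alpha,\beta}(xE_{\alpha\beta}y)_{\alpha\beta}=d^2\tau_d(x)\tau_d(y)$ for all $x,y\in\M_d$. Thus $\sum_{\alpha,\beta}\partial_{E_{\alpha\beta}}W_{\alpha\beta}=d^2D$, and so
\begin{equation}
\label{eq:SD}
0=\sum_{\alpha,\beta}\bE\big[\partial_{E_{\alpha\beta}}(W_{\alpha\beta}\,g)\big]=d^2\,\bE[Dg]+\bE\big[(\partial_Hg)|_{H=W}\big].
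\end{equation}

Suppose $\|H\|\le1$. Then $\partial_Ht_j$ is a sum of at most $2n$ terms of modulus at most $1$. The same is true of $\partial_H\overline{t_j}$, since $\overline{t_j}$ is a product of two traces of words in the matrices $a_i^*=U_{k_i}^*c_i^*U_{k_i}$. Therefore $|\partial_HD|$ and $|\partial_H\overline{D}|$ are at most $4n^2$. As $\|W\|\le1$, taking $g=D^{m-1}\overline{D}^{\,m}$ in \eqref{eq:SD} gives
\[
d^2\,\bE|D|^{2m}\le 4n^2(2m-1)\,\bE|D|^{2m-2}.
\]
Iterating yields $\bE|D|^{2m}\le(8n^2m/d^2)^m$, and the lemma follows.
\end{proof}

For an alternating product of centred matrices, a suitable choice of $k$ makes $D$ equal to $\tau_d(W)$ up to terms involving shorter products of the same kind. This leads to the following induction.

\begin{prop}
\label{prop:deviation}
There are constants $K_n\ge1$, depending only on $n$, such that
\[
\Delta:=\tau_d(a_1\cdots a_n)-\tau_*\big(\iota_{k_1}(c_1)\cdots\iota_{k_n}(c_n)\big)
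\]
satisfies $\|\Delta\|_{2m}\le K_n\sqrt{m}\,d^{-1}\|c_1\|\cdots\|c_n\|$ for all $m\in\bN$. Consequently, if $\|c_i\|\le r$ for all $i$ and $\delta>0$, then
\begin{equation}
\label{eq:tail}
\bP(|\Delta|\ge\delta)\le\exp\left(1-\frac{\delta^2d^2}{eK_n^2r^{2n}}\right).
\end{equation}
\end{prop}

\begin{proof}
We have $\Delta=0$ for $n\le1$. Let $n\ge2$ and assume the moment bound for all shorter products. Since $\Delta$ is multilinear in the $c_i$, we may assume $\|c_i\|\le1$. Call a random variable \emph{small} if its $L^{2m}$-norm is at most $K\sqrt{m}/d$ for all $m$, with $K$ depending only on $n$. We must show that $\Delta$ is small.

If $k_i=k_{i+1}$ for some $i$, or if $k_n=k_1$, merge the two factors in question, using in the second case that $\tau_d$ and $\tau_*$ are traces. The product becomes shorter, so $\Delta$ is small. We may therefore assume that cyclically adjacent indices differ.

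Write $c_i=c_i^\circ+\tau_d(c_i)I_d$, so that $\|c_i^\circ\|\le2$, and expand $\Delta$ into $2^n$ terms. Each term containing a scalar factor comes from a shorter product and is small. After rescaling the one remaining term, we may assume in addition that $\tau_d(c_i)=0$ for all $i$.

Now $\tau_*(\iota_{k_1}(c_1)\cdots\iota_{k_j}(c_j))=0$ for $1\le j\le n$. Thus $\Delta=t_n$, and for $0<j<n$ the quantity $|t_j|\le|\tau_d(a_1\cdots a_j)|$ is small by induction. Apply Lemma \ref{lem:ibp} with $k=k_n$. The sum $D$ contains $t_n$ once, and it does not contain $t_0$ because $k_1\ne k$. Hence
\[
|\Delta|\le|D|+2\sum_{0<j<n}|t_j|,
\]
which is small. This completes the induction.

By Markov's inequality, $\bP(|\Delta|\ge\delta)\le\big(mK_n^2r^{2n}/(\delta^2d^2)\big)^m$ for all $m\in\bN$. For $m=\lfloor\delta^2d^2/(eK_n^2r^{2n})\rfloor$ this is at most $e^{-m}$, which gives \eqref{eq:tail}. If this integer is $0$, then \eqref{eq:tail} is trivial.
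\end{proof}

\section{A Characterization of Bi-Freeness}
\label{sec:Char}

This section proves the following result, which is \cite[Theorem 6.1]{CS2019}. The hypothesis made there that $\fZ$ be tracially bi-partite is not needed.

\begin{thm}
\label{thm:main}
Let $\fZ_1,\ldots,\fZ_\ell$ be two-faced families in a C$^*$-non-commutative probability space. Then $\chi_{\orb}(\fZ_1,\ldots,\fZ_\ell)=0$ if and only if these families are bi-free and each has finite-dimensional approximants.
\end{thm}

We first restate Proposition \ref{prop:deviation} in terms of microstates.

\begin{lem}
\label{lem:one-moment}
Let $w$ be a word of length $n$, let $r,\delta>0$, and put $\theta=\delta^2/(4eK_n^2r^{2n})$. There is an $\eta>0$ such that, for all $d$ and all $\fC\in\Pi_r(n,d,\eta)$,
\[
\bP\big(|\varphi_{U\cdot\fC}(w)-\phibf(w)|\ge\delta\big)\le e^{1-\theta d^2}.
\]
\end{lem}

\begin{proof}
Let $b=\tau_*\big(\widetilde{w}(\iota_1(\fC_1),\ldots,\iota_\ell(\fC_\ell))\big)$. By Lemma \ref{lem:poly} and the continuity of $P_w$, there is an $\eta>0$, independent of $d$, such that $|b-\phibf(w)|<\delta/2$ for all $\fC\in\Pi_r(n,d,\eta)$. The difference $\varphi_{U\cdot\fC}(w)-b$ is the quantity $\Delta$ for the product $\widetilde{w}$. Apply \eqref{eq:tail} with $\delta/2$ in place of $\delta$.
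\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $r>\|\fZ\|$. Suppose the families are bi-free, so that $\varphi=\phibf$. Given $M$ and $\epsilon$, apply Lemma \ref{lem:one-moment} with $\delta=\epsilon$ to the finitely many words of length at most $M$. A union bound gives an $\eta>0$ such that
\begin{equation}
\label{eq:half}
p_r(\fC;M,d,\epsilon)\ge\tfrac12\qquad\text{for all large $d$ and all }\fC\in\Pi_r(M,d,\eta).
\end{equation}
If each $\fZ_k$ has finite-dimensional approximants, then $\Pi_r(M,d,\eta)$ is non-empty for all large $d$. Hence $\chi_{\orb,r}=0$, and so $\chi_{\orb}(\fZ_1,\ldots,\fZ_\ell)=0$.

Conversely, suppose $\chi_{\orb}(\fZ_1,\ldots,\fZ_\ell)=0$. By Lemma \ref{lem:cutoff}, each $\fZ_k$ has finite-dimensional approximants and $\chi_{\orb,r}=0$. If the families are not bi-free, some word $w$, of length $n$ say, has
\[
\delta:=\tfrac12|\varphi(w)-\phibf(w)|>0.
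\]
Take $\theta$ and $\eta$ from Lemma \ref{lem:one-moment}, and let $\epsilon=\min(\delta,\eta)$. Whenever $U\cdot\fC\in\Gamma_r(\fZ;n,d,\epsilon)$, the moment $\varphi_{U\cdot\fC}(w)$ is within $\delta$ of $\varphi(w)$, and thus at distance at least $\delta$ from $\phibf(w)$. So $p_r(\fC;n,d,\epsilon)\le e^{1-\theta d^2}$ for $\fC\in\Pi_r(n,d,\eta)$, while $p_r(\fC;n,d,\epsilon)=0$ for all other $\fC$ by \eqref{eq:support}. Therefore $\chi_{\orb,r}\le-\theta<0$, a contradiction.
\end{proof}

\begin{rem}
The bound $\chi_{\orb,r}\le-\theta$ says that every word $w$ of length $n$ satisfies
\[
|\varphi(w)-\phibf(w)|\le 7K_nr^n\sqrt{-\chi_{\orb}(\fZ_1,\ldots,\fZ_\ell)}\qquad(r>\|\fZ\|).
\]
This takes the place of the Talagrand-type inequality of \cite{CS2019}. That inequality controls a Wasserstein distance and is not reproved here.
\end{rem}

\section{Additivity and Its Converse}
\label{sec:Add}

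Let $\lambda$ denote Lebesgue measure on tuples of self-adjoint matrices, normalized by the inner product $\sum_i\Tr(C_iC_i')$. The \emph{microstate bi-free entropy} of \cite{CS2019} is
\[
\chi(\fZ)=\sup_{R>0}\,\inf_{M,\epsilon}\,\limsup_{d\to\infty}\left(\frac1{d^2}\log\lambda\big(\Gamma_R(\fZ;M,d,\epsilon)\big)+\frac N2\log d\right).
\]
Define $\underline{\chi}$ and $\chi^\omega$ by replacing the $\limsup$ with a $\liminf$ and with the limit along a non-principal ultrafilter $\omega$, respectively. The classical Gaussian bound shows that none of these takes the value $+\infty$.

\begin{lem}
\label{lem:gauss}
If $Z_1,\ldots,Z_N$ are the variables of $\fZ$ and $\Sigma=[\operatorname{Re}\varphi(Z_iZ_j)]$, then
\[
\chi(\fZ)\le\frac N2\log(2\pi e)+\frac12\log\det\Sigma .
\]
\end{lem}

\begin{proof}
For $t>0$, let $Q=\Sigma+tI_N$ and $q(\fC)=\sum_{i,j}(Q^{-1})_{ij}\tau_d(C_iC_j)$, where $C_1,\ldots,C_N$ are the entries of $\fC$. On $\Gamma_R(\fZ;2,d,\epsilon)$ we have $q\le\Tr(Q^{-1}\Sigma)+\kappa\epsilon\le N+\kappa\epsilon$, with $\kappa=\sum_{i,j}|(Q^{-1})_{ij}|$. Hence
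\[
\lambda\big(\Gamma_R(\fZ;2,d,\epsilon)\big)\le e^{d^2(N+\kappa\epsilon)/2}\int e^{-d^2q/2}\,d\lambda=\Big(e^{N+\kappa\epsilon}(2\pi/d)^N\det Q\Big)^{d^2/2}.
\]
Take logarithms and normalize, then let $\epsilon\to0$ and finally $t\to0$.
\end{proof}

The next statement contains Theorem 4.6, Theorem 5.11, and Corollary 6.2 of \cite{CS2019}. The averaging over unitaries in its proof is that of \cite{V1998,U2014}.

\begin{thm}
\label{thm:add}
The following hold.
\begin{enumerate}
\item $\chi(\fZ)\le\chi_{\orb}(\fZ_1,\ldots,\fZ_\ell)+\sum_k\chi(\fZ_k)$. In particular, if $\chi(\fZ)=\sum_k\chi(\fZ_k)>-\infty$, then $\fZ_1,\ldots,\fZ_\ell$ are bi-free.
\item If $\fZ_1,\ldots,\fZ_\ell$ are bi-free, then $\chi^\omega(\fZ)=\sum_k\chi^\omega(\fZ_k)$. If moreover $\underline{\chi}(\fZ_k)=\chi(\fZ_k)$ for all $k$, as happens when each $\limsup$ is a limit, then $\chi(\fZ)=\sum_k\chi(\fZ_k)$.
\end{enumerate}
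\end{thm}

\begin{proof}
Each map $\fC\mapsto U\cdot\fC$ preserves $\lambda$. So Fubini's theorem and \eqref{eq:support} give
\[
\lambda\big(\Gamma_R(\fZ;M,d,\epsilon)\big)=\int p_R(\fC;M,d,\epsilon)\,d\lambda(\fC)\le\lambda\big(\Pi_R(M,d,\epsilon)\big)\,\sup_{\fC}p_R(\fC;M,d,\epsilon).
\]
Take logarithms, normalize, and pass to the limits. The infimum over $(M,\epsilon)$ and the supremum over $R$ are monotone limits, so they commute with finite sums. We obtain the inequality in (1), and also $\chi^\omega(\fZ)\le\sum_k\chi^\omega(\fZ_k)$ because $p_R\le1$. If $\chi(\fZ)=\sum_k\chi(\fZ_k)>-\infty$, then the orbital entropy is zero and Theorem \ref{thm:main} applies.

If the families are bi-free and $R>\|\fZ\|$, inserting \eqref{eq:half} into the same integral gives
\[
\lambda\big(\Gamma_R(\fZ;M,d,\epsilon)\big)\ge\tfrac12\,\lambda\big(\Pi_R(M,d,\eta)\big)\qquad\text{for all large }d.
\]
Hence $\chi^\omega(\fZ)\ge\sum_k\chi^\omega(\fZ_k)$ and $\chi(\fZ)\ge\sum_k\underline{\chi}(\fZ_k)$, which proves (2).
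\end{proof}

\section{Calculating the Entropy of Central Limit Distributions}
\label{sec:Calc}

Let $e_1,\ldots,e_N$ be vectors in a real Hilbert space, with Gram matrix $\Sigma$. On the full Fock space of the complexification, with vacuum vector $\Omega$, let $l$ and $r$ denote the left and right creation operators. Put $s_i=l(e_i)+l(e_i)^*$. For a fixed $0\le n\le N$, let $S_i=s_i$ for $i\le n$ and $S_i=r(e_i)+r(e_i)^*$ for $i>n$. With the vacuum state, the families $\mathbf{S}=(S_1,\ldots,S_n\sqcup S_{n+1},\ldots,S_N)$ realize the central limit distributions of \cite[Theorem 7.4]{CS2019}.

For the lower bound we use Voiculescu's computation in the free case \cite{V1994}: if $\Sigma$ is invertible, the free entropy of $(s_1,\ldots,s_N)$ is $\frac N2\log(2\pi e)+\frac12\log\det\Sigma$. This is his value for free semicircular variables combined with his linear change of variables formula. The comparison with the free case is the one made in \cite[Theorem 2.7]{CS2019}.

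\begin{thm}
With the convention $\log0=-\infty$, we have $\chi(\mathbf{S})=\frac N2\log(2\pi e)+\frac12\log\det\Sigma$.
\end{thm}

\begin{proof}
Lemma \ref{lem:gauss} gives the upper bound, and with it the case where $\Sigma$ is singular. Since the inner products are real, each $S_j$ with $j>n$ commutes with all the $s_i$, and $S_j\Omega=s_j\Omega$. It follows that $w(\mathbf{S})\Omega=\widetilde{w}(s_1,\ldots,s_N)\Omega$ for every word $w$. Thus every free microstate of $(s_1,\ldots,s_N)$ is a bi-free microstate of $\mathbf{S}$ with the same parameters, and Voiculescu's formula gives the lower bound.
\end{proof}

\end{document}
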